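# Large-order behavior of the ρ parameter and triviality at any ratio of colors to flavors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large order behavior of the top contribution to the ρ parameter when the numbers of flavors and colors are both large, with arbitrary ratio. Nested self energies and ladders then contribute along with the bubble chains summed previously. The coefficients grow as $C\,\Gamma(n+2-\kappa)$, where $\kappa=6N_FN_C/(N_F+2N_C)^2$, and we prove that $C>0$. The resulting ambiguity is a constant times $v^2$ over the triviality scale, and it matches the cutoff dependence of ρ.

## 1. Introduction

A heavy top quark does not decouple from low energy physics, since its mass can be raised only by raising its Yukawa coupling. The best known consequence is its contribution to the ρ parameter [1]. The same coupling is not asymptotically free. At weak gauge coupling the theory must be cut off below a triviality scale $s_{triv}$, and ρ inherits a dependence on the cutoff [2].

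Aoki [3] connected this dependence with the divergence of perturbation theory. For a large number of flavors $N_F$ and a fixed number of colors $N_C$, the coefficients grow as $(n+1)!$, and the Borel ambiguity has the size of the cutoff effects. Bettinelli and van der Bij later evaluated the coefficients in closed form [4], and also studied a large number of generations [5]. All these results rest on chains of one loop insertions. The large $N_F$ chain accounts for only 2/9 of the one loop Yukawa self-renormalization in the standard model.

Beyond chains, the renormalization group fixes the form of an ultraviolet renormalon if one accepts Parisi's hypothesis [6]. It leaves the normalization undetermined [7], so it does not show that the singularity is present. Nested self energies have been summed, and their large orders analyzed, for a single massless propagator [8,9].

In this work we let $N_F$ and $N_C$ grow together. This planar limit is due to Bathas and Neuberger [10], who showed that it is soluble and estimated its triviality bound. We derive ρ in this limit and obtain its large order behavior for every ratio $N_C/N_F$, without a hypothesis on renormalons. To our knowledge this is the first such result for a non-decoupling effect that goes beyond chains.

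Let us start from the Euclidean Lagrangian without gauge couplings,

$$
{\cal L}=|\partial\phi|^2+\lambda_H\big(|\phi|^2-\tfrac12v^2\big)^2+\bar Q_L\gamma\!\cdot\!\partial\,Q_L+\bar t_R\gamma\!\cdot\!\partial\,t_R+y_t(\bar Q_L\phi\,t_R+{\rm h.c.}). \tag{1}
$$

Here $\phi$ carries flavor, $t_R$ carries color, and $Q_L$ carries both. We hold fixed $\lambda_HN_F$, $m^2=y_t^2v^2/2$ and

$$
a=\frac{N_Fy_t^2}{32\pi^2}=pg,\qquad b=\frac{N_Cy_t^2}{16\pi^2}=qg,\qquad p+q=1 . \tag{2}
$$

Thus $g=(N_F+2N_C)m^2/(4\pi v)^2$ and $p=N_F/(N_F+2N_C)$. We take any $0<p<1$ and define $\kappa=3pq$. The limit studied in [3] is the endpoint $q\to0$.

To leading order in the gauge couplings, $\rho=Z_{\chi^+}/Z_{\chi^0}$, the ratio of the Nambu–Goldstone wave function factors at zero momentum [2]. We obtain $Z_{\chi^0}$ from the effective action density $\frac12v^2Z_{\chi^0}P^2$ of a background of constant modulus $v/\sqrt2$ that carries a small momentum $P$.

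Integrating out $Q_L$ leaves a product of a flavor singlet bilinear in $\phi$ and a color singlet bilinear in $t_R$. This is a vector model, so the saddle point in these bilinears is exact in our limit. Write the inverse propagators of $t_R$ and $\phi$ as $i\gamma\cdot V$ and $W$. The saddle point equations are

$$
\begin{aligned}
V_\mu(k)&=z_tk_\mu+m^2\frac{(k-P)_\mu}{(k-P)^2}+y_t^2N_F\!\int\!\frac{d^4l}{(2\pi)^4}\frac{(k-l)_\mu}{(k-l)^2\,W(l)},\\
W(k)&=z_\phi k^2+\mu^2+2y_t^2N_C\!\int\!\frac{d^4l}{(2\pi)^4}\frac{(k-l)\cdot V(l)}{(k-l)^2\,V(l)^2}.
\end{aligned}\tag{3}
$$

The coupling $\lambda_H$ enters only through the constant $\mu^2$.

Set $m=1$ and $k^2=e^t$, and let a prime denote $d/dt$. At $P=0$ write $V_\mu=k_\mu Z$ and $W=k^2Y$. The angular average of $k\cdot(k-l)/(k-l)^2$ is $\frac12[1+(k^2-l^2)/\max(k^2,l^2)]$. After renormalization, (3) becomes

$$
\begin{aligned}
Y(t)&=1-b\int_{-\infty}^t\!ds\,\frac{(1-e^{s-t})^2}{Z(s)},\\
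Z(t)&=e^{-t}+1-at-a\int_{-\infty}^t\!ds\,(1-e^{s-t})^2\Big(\frac1{Y(s)}-1\Big).
\end{aligned}\tag{4}
$$

We have imposed $W(0)=0$ and $Z_{\chi^+}=1$, so that $v^{-2}=\sqrt2G_F$. The constant in $Z$ is chosen so that $b=0$ gives the scheme of [3].

Since $(k-l)/(k-l)^2=\nabla_k\log|k-l|$, the field $V$ is a gradient. To first order in $P$, put $\delta V=-\nabla(P\cdot\hat k\,f)$ and $\delta W=-P\cdot\hat k\,h$. Only the vector harmonic of $\log|k-l|$ contributes. With $l^2=e^s$, it is $-2{\cal K}(t-s)\,\hat k\cdot\hat l$, where

$$
{\cal K}(s)=\tfrac12e^{-|s|/2}-\tfrac16e^{-3|s|/2}.
$$

We use $\delta(1/W)=-\delta W/W^2$ and $\delta(V/V^2)=(\delta V_\perp-\delta V_\parallel)/V^2$. The transverse and radial parts give, respectively, the two terms in the second of the ladder equations

$$
f=e^{-t/2}+a\,{\cal K}*(Y^{-2}h),\qquad h=b\,{\cal K}*\big[3Z^{-2}f+4(Z^{-2}f')'\big]. \tag{5}
$$

The outer derivative is understood to act on ${\cal K}$. The kernel ${\cal K}$ is the Green function of ${\cal D}=(\partial_t^2-\frac14)(\partial_t^2-\frac94)$. As a check, $(f,h)=e^{t/2}(Z,\,2Y+2Y')$ solves the differential form of (5), as invariance under shifts of momentum requires.

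By stationarity, the $P$ derivative of the effective action density is $\frac12v^2\nabla W$ at $k=P$. If $h\simeq2\Delta e^{t/2}$ as $t\to-\infty$, this gives $Z_{\chi^0}=1-\Delta$. With $F=e^{t/2}f$ and $H=e^{t/2}h$, we find from (5)

$$
\delta\rho=\frac{\Delta}{1-\Delta},\qquad \Delta=\frac b2\int dt\,e^{-t}\,\frac{F+F'}{Z^2}. \tag{6}
$$

For $b\ll a$ we have $F=1$ and $Z=e^{-t}+1-at$, and (6) is the integral of [2,3]. The first two orders are $\delta\rho=\frac b2(1+a+\frac b2+\dots)$. They reproduce the terms of order $N_C$, $N_CN_F$ and $N_C^2$ quoted in [2].

Now expand $\delta\rho=\sum_{n\ge0}A_ng^{n+1}$, without a cutoff. Our main result is that, for every $0<p<1$,

$$
A_n=C\,\Gamma(n+2-\kappa)\,\big(1+o(1)\big),\qquad C=\tfrac14e^{-3q/2}S>0, \tag{7}
$$

where $S$ is given by (25) below. The series can be summed for $g<0$. Its continuations $\delta\rho_\pm$ to $g>0$, from above and from below, are complex conjugates. As $g\to0^+$,

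$$
{\rm Im}\,\delta\rho_+\simeq\pi C\,g^{\kappa-1}e^{-1/g}\simeq\frac\pi4\,Se^{-\tau_*}\frac{(4\pi v)^2}{(N_F+2N_C)\,s_{triv}} . \tag{8}
$$

Here $\simeq$ means that the ratio tends to one, and $\tau_*$ depends only on $p$. The triviality scale is the first zero of $ZY$, and it satisfies

$$
s_{triv}\simeq m^2e^{3q/2-\tau_*}g^{-\kappa}e^{1/g}. \tag{9}
$$

We make two remarks before the proof. First, (7) implies that $\sum A_nz^n/n!$ diverges as $(1-z)^{\kappa-2}$ when $z\to1^-$. The series is therefore not Borel summable, and the double pole of the chain approximation acquires a fractional exponent.

Second, the change is large at $N_F=2$, $N_C=3$. The coefficient of $y_t^{2n+2}$ exceeds that of [3] by a factor proportional to $4^nn^{-9/16}$. The running coupling shows how much more of the theory is retained. With $\hat y=y_t^2/16\pi^2$, the chain gives $d\log\hat y/d\log k^2=\hat y$. Equation (12) below gives $4\hat y-9\hat y^2$. The pure Yukawa terms in the standard model are $\frac92\hat y-12\hat y^2$ [11].

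The proof has six steps. We use a dispersion relation in the coupling, as in [12], and matching near a singular point, as in [13]. Throughout, $R$ is a large fixed number and $|g|\le g_0(R)$ is small. Constants may depend on $p$.

*(i) The propagators.* Put $\bar Z=Z-e^{-t}$. Differentiating (4) gives

$$
\bar Z'=-a\,{\cal G}\,Y^{-1},\qquad Y'=-b\,{\cal G}\,Z^{-1},\qquad {\cal G}\varphi(t)=2\int_0^\infty\! ds\,(e^{-s}-e^{-2s})\,\varphi(t-s). \tag{10}
$$

The kernel of ${\cal G}$ has unit integral and mean 3/2. Define

$$
T=\frac1g+\kappa\log\frac1g+\frac{3q}2,\qquad \tau=T-t,\qquad L=\frac{\bar ZY}{g},\qquad r={\rm Re}\,t . \tag{11}
$$

For $t\le0$, iteration of (4) converges and gives $Y=1+O(ge^t)$ and $\bar Z=1-at+O(g^2e^t)$.

We continue this solution along paths ${\cal C}(c,\vartheta)$. Such a path follows the real axis up to $c\ge0$ and then leaves on a ray at angle $\vartheta$, with $|\vartheta|\le\pi/3$. We call it admissible if $|\tau|\ge R/2$ on its part with $r\ge0$. On that part we claim that

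$$
\frac{\bar Z'}{\bar Z}=-\frac pL+\frac{\kappa}{2L^2}+O(\epsilon_0),\qquad
\frac{Y'}{Y}=-\frac qL+\frac{\kappa}{2L^2}+O(\epsilon_0), \tag{12}
$$

where $\epsilon_0=|L|^{-3}+|L|^{-1}e^{-r/2}$, uniformly in $g$, $R$ and the path.

Suppose that up to some point both logarithmic derivatives are bounded by $C_1/|L|$, and that $|L/\tau-1|\le\frac12$. For large $R$, the logarithms of $\bar Z$, $Y$ and $L$ then change by at most $|r_1-r_2|/20$ between any two points. We refer to this as slow variation.

Since $|{\rm Im}\,t|\le\sqrt3\,r$, the number $e^{-t}/\bar Z$ stays away from $-1$. Hence $\bar Z/Z=1+O(e^{-19r/20})$. The kernel of ${\cal G}$ decays faster than these factors vary, so (10) returns the first bound with a constant independent of $C_1$. We take $C_1$ to be twice that constant.

Replacing the slowly varying factors under ${\cal G}$ by their values at $t$ now gives the first terms of (12). Inserting these terms once more gives

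$$
Y\,{\cal G}Y^{-1}=1-\frac{3q}{2L}+\dots,\qquad \bar Z\,{\cal G}Z^{-1}=1-\frac{3p}{2L}+\dots,
$$

with errors $O(|L|^{-2}+e^{-r/2})$. This is (12). It follows that

$$
(L+\kappa\log L+t)'=O(|L|\epsilon_0),\qquad
\Big(q\log\bar Z-p\log Y-\frac{\kappa(q-p)}{2L}\Big)'=O(\epsilon_0). \tag{13}
$$

The first error is integrable along the path, so $L+\kappa\log L=\tau+O(1)$. This improves the second assumed bound. Both bounds therefore persist, and the solution exists along the whole path.

*(ii) The ladder and the dispersion relation.* Along a path, $|s|$ in ${\cal K}$ means $\pm s$ according to the order of the two points. For $\sigma=\frac14$ or $\frac12$, use the norm

$$
\sup\, e^{-\sigma r}\big(|Y(F-1)|+|YF'|+|\bar ZH|\big),
$$

with the weights $Y$ and $\bar Z$ frozen at their $t=0$ values for $t<0$.

The kernel $e^{s/2}{\cal K}(s)$ and its first two derivatives are bounded for ${\rm Re}\,s>0$ and are $O(e^{{\rm Re}\,s})$ for ${\rm Re}\,s<0$. With these weights each rung of (5) costs a factor $O(1/L)$, or $O(g)$ for $t<0$. The ladder operator therefore has norm $O(1/R)$, while the source has norm $O(g)$.

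So (5) has a unique solution in this space, given by its Neumann series, and $\Delta=O(g)$. The series converges uniformly and is analytic in $g$. By Cauchy's theorem, applied term by term, $\Delta$ does not change under deformations through admissible paths. Substituting the solution back in (5) gives $F=1+O(|t|e^t)$ and $H=2\Delta e^t+O(|t|e^{2t})$ as $t\to-\infty$. These estimates may be differentiated.

The path ${\cal C}(0,\pm\pi/3)$ is admissible for $0\le\pm\arg g\le\pi$. For $g<0$ all the paths ${\cal C}(0,\vartheta)$ are admissible, so the two choices agree there. Thus $\delta\rho$ is analytic and $O(g)$ in a disc cut along $g>0$, with continuous boundary values $\delta\rho_\pm$.

This function has the perturbative series as its asymptotic expansion. To see this, take $g<0$ and the real path, and end all integrals at $t=r_0$. Comparing the two norms shows that the change is $O(e^{-r_0/4})$, and the same holds for each perturbative coefficient. The truncated problem is analytic and bounded for all complex $|g|<1/(10r_0)$. Choosing $r_0=|g|^{-1/2}$ bounds the remainder of order $n$ by $O(|g|^{n/2})$ for every $n$, which suffices.

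Cauchy's formula on the cut disc now gives

$$
A_n=\frac1\pi\int_0^{g_0}\frac{dg}{g^{n+2}}\,{\rm Im}\,\delta\rho_+(g)+O(g_0^{-n}). \tag{14}
$$

It is therefore enough to prove (8) and (9). From now on $g>0$.

*(iii) The neighborhood of the triviality scale.* At fixed large $t$ and small $g$, (4) gives $L=1/g-t+3q/2+O(te^{-t})+o(1)$. This fixes the integration constant in (13), and explains the choice of $T$.

A point with large $|\tau|$ and $|\arg\tau|\le5\pi/6$ is reached by a path with $\vartheta=\pm\pi/12$, on which $\int|dt|/|L|^2=O(1/|\tau|)$. The functions $g^{-p}\bar Z$ and $g^{-q}Y$ are therefore locally bounded in this sector as $g\to0$. Along a subsequence they converge to analytic functions $\zeta(\tau)$ and $\eta(\tau)$, which satisfy

$$
\frac{d\zeta}{d\tau}=p\,{\cal G}\eta^{-1},\qquad \frac{d\eta}{d\tau}=q\,{\cal G}\zeta^{-1}. \tag{15}
$$

Here ${\cal G}$ averages over larger $\tau$. By (13), with $L=\zeta\eta$,

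$$
L+\kappa\log L=\tau+O(\tau^{-1}),\qquad q\log\zeta-p\log\eta=\frac{\kappa(q-p)}{2L}+O(\tau^{-2}).
$$

In particular $\zeta/\tau^p$ and $\eta/\tau^q$ are $1+O(|\tau|^{-1/2})$.

These relations fix $\log\zeta$ and $\log\eta$ up to $O(\tau^{-2})$. Suppose two limits have relative differences at most $M\tau^{-2}$ on a far half line. Integrating (15) from infinity replaces $M$ by $Mp/(1+q)$ for $\zeta$ and by $Mq/(1+p)$ for $\eta$, up to factors close to one. Both ratios are below one, so the best $M$ is zero. The limit is thus unique.

On the real axis, as $\tau$ decreases, $\zeta$ and $\eta$ decrease and the slopes (15) increase. One of the two functions therefore vanishes at a finite point, and we call the first such point $\tau_*$. The solution at finite $g$ converges for $\tau>\tau_*$ by continuous dependence. Its rescaled slopes are also bounded away from zero near $\tau_*$, so its first zero tends to $\tau_*$. This proves (9).

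We also need a positivity property. Suppose $(-\partial_\tau)^k\zeta^{-1}$ and $(-\partial_\tau)^k\eta^{-1}$ are nonnegative for $k\le n$. The identity $-\partial_\tau\zeta^{-1}=p\,\zeta^{-2}{\cal G}\eta^{-1}$ and its partner extend this to $n+1$. Hence $\zeta^{-1}$, $\eta^{-1}$ and their squares are completely monotone. By Bernstein's theorem [14], each is the Laplace transform of a nonnegative measure.

Let $\varphi\simeq\tau^{-\gamma}$ be any of these four functions. Inverting the transform along the boundary of the sector gives a density $\hat\varphi$, analytic for $0<|u|$, $|\arg u|<\pi/3$. For $|\arg u|\le\pi/4$,

$$
\varphi(\tau)=\int_0^\infty\! du\,e^{-u\tau}\hat\varphi(u),\qquad
\hat\varphi(u)=\frac{u^{\gamma-1}}{\Gamma(\gamma)}\Big(1+O\big(|u|^{1/2}e^{B_0|u|}\big)\Big), \tag{16}
$$

for some constant $B_0$. On $u>0$ the density is positive, apart from possible isolated zeros.

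*(iv) The ladder in the Borel plane.* The limiting ladder is the differential form of (5) with $(a,b,Z,Y)$ replaced by $(p,q,\zeta,\eta)$. Insert $(f,h)=\int du\,e^{(1/2-u)\tau}X(u)$ with $X=(\hat F,\hat H)$. Then ${\cal D}$ becomes $u(1-u^2)(2-u)$, and the equations read $X={\cal T}X$, that is,

$$
\hat F(u)=\frac p{2u}\int_0^u\! dw\;m_1\,\widehat{\eta^{-2}}(u-w)\hat H(w),\qquad
\hat H(u)=\frac{2q}u\int_0^u\! dw\;m_2\,\widehat{\zeta^{-2}}(u-w)\hat F(w), \tag{17}
$$

where

$$
m_1=\frac1{(1-u^2)(1-u/2)},\qquad m_2=\Big(1-\frac{u+w}2+uw\Big)m_1 .
$$

By (15), the pair $X_0=(p\,\widehat{\eta^{-1}},\,2q\,\widehat{\zeta^{-1}})$ satisfies the same equations with both $m_i$ replaced by $m_0=2/[(1+w)(2+w)]$. For $0\le w\le u\le\frac12$,

$$
m_1\ge1\ge m_0,\qquad m_2\ge1-\frac w2\ge m_0 .
$$

Hence ${\cal T}X_0-X_0\ge0$ on $(0,\frac12]$, and ${\cal T}$ preserves positivity there. We set

$$
X=X_0+\sum_{n\ge0}{\cal T}^n({\cal T}X_0-X_0).
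$$

To prove convergence, take the sector $|\arg u|\le\pi/4$ and remove the part with $|u|>\frac34$ and $|\arg u|<\frac1{10}$. This domain is star shaped, and the $m_i$ are bounded on it. Use the norm

$$
\sup\,e^{-B|u|}\max\Big(\frac{\Gamma(1+q)|\hat F|}{|u|^{q}},\ \frac{\Gamma(1+p)|\hat H|}{2|u|^{p}}\Big).
$$

For large $B$ the norm of ${\cal T}X_0-X_0$ is finite, because $m_i-m_0=O(u)$.

For $|u|\le\delta$, (16) and the beta integral bound the two components of ${\cal T}$ by $p/(1+q)$ and $q/(1+p)$, times $1+O(\delta^{1/2})$. For $|u|\ge\delta$ they are bounded by constants times $(\delta B)^{-2q}$ and $(\delta B)^{-2p}$. Taking $\delta$ small and then $B$ large makes ${\cal T}$ a contraction.

So $X$ is analytic, and $X\ge X_0\ge0$ on $(0,\frac12]$. We obtain two solutions of the limiting ladder,

$$
\Psi^*_\pm=e^{\tau/2}(F^*_\pm,H^*_\pm)=\int_0^{\infty e^{\pm i\pi/4}}\!du\;e^{(1/2-u)\tau}X(u). \tag{18}
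$$

For large $R$ they are defined on the paths ${\cal C}(T-R,\pm\pi/3)$, viewed in the variable $\tau$. There they satisfy $(\eta F^*,\frac12\zeta H^*)=(p,q)+O(1/|\tau|)$.

*(v) Matching.* We now show that (18) is the limit of the solution found in (ii). Move the paths to ${\cal C}(T-R,\pm\pi/3)$. Define $E(s)=2\,\partial_s[e^{s/2}{\cal K}(s)]$, which has unit integral and decays as $e^{-|s|}$. Then (5) gives

$$
F'=\tfrac a2\,E*(Y^{-2}H),\qquad
H'=\tfrac b2\Big[3E*(Z^{-2}F)+(2E'-E)*\big(Z^{-2}(2F'-F)\big)\Big]. \tag{19}
$$

Put $j=(YF,\frac12\bar ZH)$. Let $\omega=1$ on the real part of the path and $\omega=e^{(r-T+R)/2}$ on the ray. By (ii), $M=\sup|j|/\omega$ is finite.

Equation (19) first shows that $YF'$ and $\bar ZH'$ are $O(M\omega/|L|)$. We may then take the slowly varying factors out of the convolutions. Using (12), for $r\ge0$,

$$
j'=\frac1L\begin{pmatrix}-q&p\\ q&-p\end{pmatrix}j+O(M\omega\epsilon),\qquad \epsilon=|L|^{-2}+ge^{-r/4}. \tag{20}
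$$

Consequently

$$
(j_1+j_2)'=O(M\omega\epsilon),\qquad \Big(\frac{qj_1-pj_2}{L}\Big)'=O\Big(\frac{M\omega\epsilon}{|L|}\Big).
$$

We integrate from $j(0)=(1,0)+O(g)$. This gives $M\le O(1)+O(M/R)$, so $M$ is bounded independently of $g$. On the real part of the path it also gives

$$
j=(p,q)+O(gL+1/L). \tag{21}
$$

The bounds on $j$ and $j'$ let us extract a convergent subsequence of $(g^qF,g^pH)$ as $g\to0$. The limit solves the limiting form of (19), has bounded $j/\omega$, and has $j\to(p,q)$ as $\tau\to+\infty$.

The solution (18) has the same three properties. Indeed, the difference of the two sides of (19) is then a combination of $e^{-t}$, $e^t$ and $e^{2t}$, which the growth bound excludes.

For the difference of two such solutions, integrating (20) from $\tau=+\infty$ gives $M\le O(M/R)$, so $M=0$. Hence $(g^qF_\pm,g^pH_\pm)\to(F^*_\pm,H^*_\pm)$. The derivatives converge as well, by the differential equation.

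*(vi) The discontinuity.* For $\Psi=(f,h)$ define

$$
{\cal M}\Psi=\big({\cal D}h-b[3Z^{-2}f+4(Z^{-2}f')'],\ \ {\cal D}f-aY^{-2}h\big),
$$

$$
\Omega(\Psi_1,\Psi_2)=[f_1,h_2]-[f_2,h_1]-4bZ^{-2}(f_1f_2'-f_2f_1'), \tag{22}
$$

where $[f,h]=fh'''-f'h''+f''h'-f'''h-\frac52(fh'-f'h)$. Differentiation gives

$$
\Omega'=\Psi_1\cdot{\cal M}\Psi_2-\Psi_2\cdot{\cal M}\Psi_1 .
$$

Thus $\Omega(\Psi_+,\Psi_-)$ is constant on the common real part of the two paths.

We evaluate it at $t\to-\infty$, using $[e^{-t/2},e^{t/2}]=-2$. We also evaluate it at fixed $\tau$, using (v). The result is

$$
4(\Delta_+-\Delta_-)=\Omega(\Psi_+,\Psi_-)=\frac{e^{-T}}g\big(\Omega^*+o(1)\big), \tag{23}
$$

where $\Omega^*=\Omega(\Psi_+^*,\Psi_-^*)$ is formed with the limiting coefficients.

To compute $\Omega^*$, split (18) as $\Psi^*_\pm=\Psi_0+\xi_\pm$. The common part $\Psi_0$ is the integral over $0<u<\frac12$. The remainder $\xi_\pm$ is the integral along the ray from $\frac12$ at angle $\pm\pi/4$.

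The functions $\xi_\pm$ and their derivatives are $O(1/|\tau|)$ on and to the right of their respective paths in the $\tau$ plane. The same is then true of ${\cal R}={\cal M}\xi_\pm=-{\cal M}\Psi_0$. On the outgoing rays ${\rm Re}\,\tau\to-\infty$, so $\Psi_0$ is bounded and $\Omega(\Psi_0,\xi_\pm)\to0$.

Now use

$$
\Omega^*=\Omega(\Psi_0,\xi_-)-\Omega(\Psi_0,\xi_+)+\Omega(\xi_+,\xi_-),\qquad
\Omega(\Psi_0,\xi_\pm)'=(\Psi_0+\xi_\pm)\cdot{\cal R}.
$$

Integrate the second relation along the two rays, and send their common apex to $\tau=+\infty$. The terms $\Omega(\xi_+,\xi_-)$ and $\int\xi_\pm\cdot{\cal R}$ tend to zero. The remaining integral does not depend on the apex, and so

$$
\Omega^*=\int d\tau\;\Psi_0\cdot{\cal R}=2\pi i\int_0^{1/2}\!du\;X(u)\cdot\hat{\cal R}(1-u). \tag{24}
$$

The $\tau$ contour runs upward along the two rays, and ${\cal R}=\int du\,e^{(1/2-u)\tau}\hat{\cal R}(u)$. The second equality is Laplace inversion. The interchange of integrals is allowed because the absolute $\tau$ integral grows only logarithmically as $u\to\frac12$.

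For $u>\frac12$, only the convolution terms of $-{\cal M}\Psi_0$ contribute to $\hat{\cal R}(u)$. We obtain $\Omega^*=2\pi iS$, with

$$
\begin{aligned}
S=\int_0^{1/2}\!\!du\int_0^{1/2}\!\!dw\,\Big\{&\,p\,\widehat{\eta^{-2}}(1-u-w)\,\hat H(u)\hat H(w)\\
&+q\big[3-(1-2u)(1-2w)\big]\,\widehat{\zeta^{-2}}(1-u-w)\,\hat F(u)\hat F(w)\Big\}.
\end{aligned}\tag{25}
$$

The integral converges by (16) and (iv). Every factor is positive almost everywhere, so $S>0$.

Equation (23) now gives ${\rm Im}\,\Delta_+\simeq\frac\pi4Se^{-T}/g$. Since $\Delta=O(g)$, the same holds for $\delta\rho_+$. With (9) this is (8), and inserting it in (14) proves (7).

As a check of the normalization, let $q\to0$ formally. Then $\zeta=\tau$, $\eta=1$ and $\hat F=\delta(u)$, so $S=2q$. This gives $A_n\simeq\frac q2(n+1)!$, in agreement with the chain result [3,4].

Next we compare the ambiguity with the cutoff dependence. Restrict the momenta of the internal $t_R$ and $\phi$ lines to $k^2<\Lambda^2$, at fixed renormalized parameters, with $0<\log\Lambda^2\le T-R$. Equations (4) involve only lower momenta and are unchanged. The integrals in (5) and (6) end at $t_\Lambda=\log\Lambda^2$.

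The ladder is symmetric. With $V_1=b(3Z^{-2}+4\partial Z^{-2}\partial)$, $V_2=aY^{-2}$ and $f_0=e^{-t/2}$, we have

$$
4\Delta=\big\langle f_0,\,V_1(1-{\cal K}V_2{\cal K}V_1)^{-1}f_0\big\rangle .
$$

Its variation is $\langle f,\delta V_1f\rangle+\langle h,\delta V_2h\rangle$. Moving the endpoint therefore gives the exact formula

$$
\frac{\partial\Delta}{\partial t_\Lambda}=\frac14\Big[\frac{a\,h^2}{Y^2}+\frac{b\,(3f^2-4f'^2)}{Z^2}\Big]_{t=t_\Lambda}. \tag{26}
$$

The estimates of (v) still apply. The truncated convolutions add an error $O(Me^{-(t_\Lambda-t)/2}/L)$ to (20), which integrates to $O(M/L)$, so (21) is unchanged. Inserting (21) in (26) and restoring $m$, we find

$$
\Lambda^2\frac{\partial\,\delta\rho}{\partial\Lambda^2}
=\frac{(4\pi v)^2}{(N_F+2N_C)\,\Lambda^2L^2}\left[\frac{pq(1+q)}2+O\Big(\frac1L+gL+\frac m\Lambda\Big)\right], \tag{27}
$$

with $L$ evaluated at the cutoff.

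Take $\Lambda^2$ to be a fixed, sufficiently small fraction of $s_{triv}$. Then $L$ has a finite limit as $g\to0$, and the ratio of (27) to (8) stays between two positive constants. The cutoff effects and the ambiguity thus agree in the exponential and also in the power $g^{\kappa-1}$. The numerical coefficient in (27) is specific to the sharp cutoff, which breaks gauge invariance [2,4]. Equations (7) and (8) involve no cutoff.

In summary, the relation found in [3] between triviality and the divergence of perturbation theory survives all planar corrections in $N_C/N_F$. These corrections move the Borel singularity and change its exponent, but (25) shows that they cannot cancel it. The singularity is an ultraviolet renormalon, since the whole leading discontinuity (23) is determined at momenta of order $s_{triv}$.

We close with the limits of this result. The planar limit is taken before $n\to\infty$. At finite $N_F$ and $N_C$ the Higgs self-coupling enters ρ, and we do not claim that (7) holds there with the same constants. We have expressed $S$ as a convergent positive integral but have not evaluated it in closed form. The Higgs contribution of order $g'^2$, also considered in [3], is not treated here.

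## References

[1] M. Veltman, Nucl. Phys. **B123** (1977) 89.

[2] K. Aoki, S. Peris, "Non-decoupling, triviality and the ρ parameter", hep-ph/9207203.

[3] K. Aoki, "Large-order behavior of non-decoupling effects and triviality", hep-ph/9309290.

[4] D. Bettinelli, J.J. van der Bij, "Resummed corrections to the ρ parameter due to a finite width of the top quark", arXiv:1003.6062; see also arXiv:1101.3166.

[5] D. Bettinelli, J.J. van der Bij, "Heavy top renormalon contribution to fermion propagators", arXiv:1206.0176.

[6] G. Parisi, Phys. Lett. **76B** (1978) 65.

[7] M. Beneke, V.M. Braun, N. Kivel, "Large-order behaviour due to ultraviolet renormalons in QCD", hep-ph/9703389.

[8] D.J. Broadhurst, D. Kreimer, "Exact solutions of Dyson-Schwinger equations for iterated one-loop integrals and propagator-coupling duality", hep-th/0012146.

[9] M. Borinsky, G.V. Dunne, "Non-perturbative completion of Hopf-algebraic Dyson-Schwinger equations", arXiv:2005.04265.

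[10] G. Bathas, H. Neuberger, "Chiral Yukawa models in the planar limit", hep-lat/9207034; see also hep-lat/9210035.

[11] M.E. Machacek, M.T. Vaughn, Nucl. Phys. **B236** (1984) 221.

[12] C.M. Bender, T.T. Wu, Phys. Rev. **D7** (1973) 1620.

[13] M.D. Kruskal, H. Segur, Stud. Appl. Math. **85** (1991) 129.

[14] D.V. Widder, *The Laplace Transform*, Princeton University Press (1941), ch. IV.
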